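\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{{\sf Re}\,}
\renewcommand{\Im}{{\sf Im}\,}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Con}[Thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Generators and the Bieberbach conjecture]{Infinitesimal generators, complex geodesics and the failure of the Bieberbach conjecture for starlike maps of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
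We disprove Gong's Bieberbach conjecture for starlike maps of the unit polydisc of $\C^n$. For every $n\geq 3$ and every $m\geq 3$ we construct a normalized starlike map whose homogeneous term of degree $m$ has norm greater than $m$. For $m=3$ we find such a map already in the bidisc. For maps with parametric representation the estimate fails for all $n\geq 2$ and $m\geq 3$. The examples are obtained by prescribing the projections of an infinitesimal generator onto a family of complex geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\D$ be the unit disc of $\C$, and let $\D^n$ be the unit ball of the norm $\|z\|=\max_j|z_j|$ of $\C^n$. A holomorphic map $f:\D^n\to\C^n$ is a {\sl normalized starlike map} if
\begin{enumerate}
\item $f(0)=0$ and $df_0$ is the identity,
\item $f$ is injective,
\item $e^{-t}f(\D^n)\subset f(\D^n)$ for all $t\geq 0$.
\end{enumerate}
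Such a map linearizes the semigroup $\Phi_t=f^{-1}(e^{-t}f)$ of holomorphic self-maps of $\D^n$, and it is determined by the infinitesimal generator of $(\Phi_t)$. We write
\[
f(z)=z+\sum_{m\geq 2}P_m(z),\qquad \|P_m\|:=\max_{\|z\|\leq 1}\|P_m(z)\|,
\]
where $P_m$ is a homogeneous polynomial map of degree $m$.

For $n=1$ the inequality $\|P_m\|\leq m$ is due to Nevanlinna, and de Branges \cite{dB} extended it to all normalized univalent functions. For $n\geq 2$ the shears $(z_1+g(z_2),z_2)$ show that univalence alone gives no bound. In the Euclidean ball, even starlike maps can have a quadratic term of norm $3\sqrt3/2$ (see \cite{Br}, and \cite{BR} for the questions that remain there). In the polydisc the following statement has been expected. It is commonly called the Bieberbach conjecture in several complex variables.

\begin{Con}[Gong \cite{Go}]\label{conj}
Every normalized starlike map of $\D^n$ satisfies $\|P_m\|\leq m$ for all $m\geq 2$.
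\end{Con}

The same inequality has been proposed for the larger class $S^0(\D^n)$ of maps with parametric representation (see \cite{GHK}, \cite{GK}, and Section five for the definition).

The case $m=2$ is true in $S^0(\D^n)$ by the work of Poreda \cite{Po}; see also \cite{Go} and, for finer estimates in degree two, \cite{Sc}. The case $m=3$ has been proved under extra assumptions on $P_2$, such as the divisibility of its $j$-th component by $z_j$ (see \cite{LL}, and \cite{HH} for related estimates). For general $m$ the inequality is known in special subclasses, typically for maps $z\mapsto g(z)z$ with $g$ scalar (see \cite{LLX}). We are not aware of any earlier counterexample.

Our main result is that, from dimension three on, the conjecture fails in every degree after the second (see Theorem \ref{every}):

\begin{Thm}\label{A}
For every $n\geq 3$ and every $m\geq 3$ there exists a normalized starlike map of $\D^n$ with $\|P_m\|>m$.
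\end{Thm}

In degree three we give numerical bounds, and we also reach the bidisc (see Examples \ref{three} and \ref{two}):

\begin{Thm}\label{B}
For every $n\geq 2$ there exists a normalized starlike map of $\D^n$ with $\|P_3\|>3.005$. For $n\geq 3$ there exists one with
\[
\|P_3\|\geq \sqrt6+\frac{\sqrt3}{2}>3.31.
\]
\end{Thm}

Thus Conjecture \ref{conj} is false in every dimension $n\geq 2$. The reader should be aware that the case $m=3$ is sometimes quoted with no extra assumption. Example \ref{byhand} is a counterexample to that statement which takes only a few lines to check.

For maps with parametric representation the answer is complete (see Theorem \ref{param}):

\begin{Thm}\label{C}
For every $n\geq 2$ and every $m\geq 3$ there exists $f\in S^0(\D^n)$ with $\|P_m\|>m$.
\end{Thm}

We do not decide whether starlike maps of the bidisc satisfy the inequality for $m\geq 4$. Nor do we show that the ratio $\|P_m\|/m$ in Theorem \ref{A} can be kept away from $1$ as $m\to\infty$.

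Our construction is related to the work of Bracci, Contreras and D\'{\i}az-Madrigal \cite{BCD} on strongly convex domains. They recognize infinitesimal generators by the monotonicity of the pluricomplex Green function, and deduce that the projection of a generator onto a complex geodesic is again a generator. Their examples show that the projected semigroup may behave quite differently from the original one.

Here we pass from the projections to the generator. The coordinate discs of $\D^n$ are complex geodesics, and we {\sl prescribe} the projections onto them by means of the formula of Berkson and Porta \cite{BP}, with a distinguished point on the boundary. The projected fields then need not vanish at the centers of their discs, although the resulting semigroup contracts $\D^n$ to the origin. This produces unexpected cases of equality in Conjecture \ref{conj}, the simplest being
\begin{equation}\label{first}
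f(z_1,z_2)=\left(\frac{z_1}{1-z_1}+\frac{z_2^2}{(1-z_2)^2},\ \frac{z_2}{(1-z_2)^2}\right).
\end{equation}
In three variables such an extremal map lies on a curve of starlike maps along which the $m$-th coefficient is not stationary, and Theorem \ref{A} follows.

The first section relates starlike maps to generators and to their projections. In the second section we construct the extremal maps, and in the third we deform them. Section four treats the third coefficient by means of a matrix version of the construction. Section five deals with parametric representation.

\section{Preliminary results on starlike maps and infinitesimal generators}

For background we refer to \cite{GK}. We include the short proofs of the facts we need. We denote by $[g]_m$ the coefficient of $\zeta^m$ in the Taylor series of $g(\zeta)$, and we set
\[
W(\zeta)=\frac{1+\zeta}{1-\zeta},\qquad K(\zeta)=\frac{\zeta}{(1-\zeta)^2}.
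\]
If $f_1$ and $P_m^1$ are the first components of $f$ and $P_m$, and $\|u\|=1$, then
\begin{equation}\label{coef}
\|P_m\|\geq |P^1_m(u)|=\big|[f_1(\zeta u)]_m\big|.
\end{equation}
The product of a normalized starlike map with the identity of $\D$ is again normalized and starlike, and the same holds for the class $S^0$. It is therefore enough to prove each statement of the introduction in the lowest dimension.

\subsection{Semigroups and starlike maps}
Let $\M$ be the class of holomorphic maps $h:\D^n\to\C^n$ such that $h(z)=z+O(\|z\|^2)$ and
\begin{equation}\label{M}
\Re\frac{h_j(z)}{z_j}\geq 0\quad\text{whenever } |z_j|=\|z\|>0.
\end{equation}
The pluricomplex Green function of $\D^n$ with pole at the origin is $\log\|z\|$, and \eqref{M} says that it does not increase along the vector field $-h$. The next result is classical (see \cite{Su}, \cite{Po}).

\begin{Pro}\label{star}
Let $h\in\M$. Then $-h$ is the infinitesimal generator of a semigroup $(\Phi_t)$ of holomorphic self-maps of $\D^n$. The limit $f=\lim_{t\to\infty}e^t\Phi_t$ exists, it is a normalized starlike map, and $df_z\cdot h(z)=f(z)$. Moreover, if $h(z)=z+\sum_{m\geq2}Q_m(z)$ is the homogeneous expansion of $h$, then
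\begin{equation}\label{P3}
2P_3(z)=d(Q_2)_z\cdot Q_2(z)-Q_3(z).
\end{equation}
\end{Pro}

\begin{proof}
Let $|z_j|=\|z\|=r>0$ and $u=z/r$. The function $\zeta\mapsto h_j(\zeta u)/(\zeta u_j)$ has non-negative real part and equals $1$ at $0$. Harnack's inequality gives $\Re (h_j(z)/z_j)\geq (1-r)/(1+r)$.

Hence the norm $r(t)$ of a trajectory of $-h$ satisfies $r'\leq -r(1-r)/(1+r)$ almost everywhere. So $r(t)$ and $e^tK(r(t))$ are non-increasing. The flow is thus defined for all $t\geq0$, and $\|\Phi_t(z)\|\leq e^{-t}K(\|z\|)$. It follows that
\[
\frac{\de}{\de t}(e^t\Phi_t)=e^t(\Phi_t-h\circ\Phi_t)=O(e^{-t})
\]
uniformly on compacta, and the limit $f$ exists. It is normalized. It is injective because it is a limit of injective maps and its Jacobian does not vanish at $0$. Since $f\circ\Phi_t=e^{-t}f$, it is starlike and $df\cdot h=f$.

The terms of degree two and three of the last equation read $P_2=-Q_2$ and $2P_3=-Q_3-dP_2\cdot Q_2$, which gives \eqref{P3}.
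\end{proof}

\subsection{Projections onto complex geodesics}
If $-g$ is an infinitesimal generator in $\D$, then the Green function inequality of \cite[Theorem 3.5]{BCD}, with one of the two points at the origin, reads
\begin{equation}\label{green}
\Re\big(\overline\zeta g(\zeta)\big)\geq(1-|\zeta|^2)\,\Re\big(\overline\zeta g(0)\big),\qquad \zeta\in\D.
\end{equation}

\begin{Rem}\label{poly}
Inequality \eqref{green} holds for every polynomial $g$ such that $\Re(g(\zeta)/\zeta)\geq0$ on $\de\D$. Indeed, the polynomial
\[
\frac{g(\zeta)-g(0)+\overline{g(0)}\zeta^2}{\zeta}
\]
has the same real part as $g(\zeta)/\zeta$ on $\de\D$. Its real part is therefore non-negative in $\D$, and multiplying by $|\zeta|^2$ we get \eqref{green}.
\end{Rem}

The following lemma allows us to pass from the projections back to the polydisc.

\begin{Lem}\label{slices}
Let $g:\D\times\D^k\to\C$ be holomorphic, with $g(0,0)=0$. Assume that $g(\cdot,w)$ satisfies \eqref{green} for every $w\in\D^k$. Then $\Re(g(\zeta,w)/\zeta)\geq 0$ whenever $\zeta\neq0$ and $\|w\|\leq|\zeta|$.
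\end{Lem}

\begin{proof}
Fix $\zeta_0\in\de\D$ and $w_0\in\D^k$. The function $\psi(\lambda)=g(\lambda\zeta_0,\lambda w_0)/(\lambda\zeta_0)$ is holomorphic in $\D$. By \eqref{green},
\[
\Re\psi(\lambda)\geq-\frac{1-|\lambda|^2}{|\lambda|}\,|g(0,\lambda w_0)|.
\]
The right-hand side tends to $0$ as $|\lambda|\to1$, because $\lambda w_0$ stays in a compact subset of $\D^k$. The minimum principle gives $\Re\psi\geq 0$. This is the statement for $\|w\|<|\zeta|$, and the case $\|w\|=|\zeta|$ follows by continuity.
\end{proof}

\section{Berkson-Porta fields and extremal starlike maps}

Let $\vp_t=K^{-1}(e^{-t}K)$ be the semigroup of the Koebe function. Its generator is $-\zeta W(-\zeta)$. Each $\vp_t$ has real Taylor coefficients, and
\begin{equation}\label{phi}
\vp_t(\zeta)=e^{-t}\zeta+2e^{-t}(1-e^{-t})\zeta^2+O(\zeta^3).
\end{equation}
Let $g$ be holomorphic in $\D$ with $g(\zeta)=O(\zeta^2)$. The substitution $r=\vp_t(\zeta)$, for which $e^t=K(\zeta)/K(r)$, gives
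\begin{align}
\int_0^\infty g(\vp_t(\zeta))\,dt&=\int_0^\zeta g(r)\frac{1+r}{r(1-r)}\,dr,\label{int1}\\
\int_0^\infty e^tg(\vp_t(\zeta))\,dt&=K(\zeta)\int_0^\zeta g(r)\frac{1-r^2}{r^2}\,dr.\label{int2}
\end{align}

For $q$ holomorphic in $\D^k$ with $q(w)=O(\|w\|^2)$ we define
\[
(Tq)(w)=\frac12\int_0^\infty e^t\,q(\vp_t(w_1),\dots,\vp_t(w_k))\,dt.
\]
The integrand is $O(e^{-t})$ uniformly on compacta, so $Tq$ is holomorphic. The operator $T$ is linear, and it does not lower the order of vanishing at $0$. Therefore each Taylor coefficient of $Tq$ is a fixed linear combination of finitely many Taylor coefficients of $q$.

We denote by $\mathcal P_k$ the class of holomorphic functions $p:\D^k\to\C$ such that $\Re p>0$ and $p(w)=1+O(\|w\|^2)$. For $p\in\mathcal P_k$ and $(\zeta,w)\in\D\times\D^k$ we set
\[
h^p(\zeta,w)=\Big(\tfrac12(1-\zeta)^2\big(W(\zeta)-p(w)\big),\ w_1W(-w_1),\dots,w_kW(-w_k)\Big).
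\]
The projection of $-h^p$ onto the complex geodesic $\D\times\{w\}$ is the sum of two fields. One is the Berkson-Porta field $\frac12(\zeta-1)^2p(w)$, whose Denjoy-Wolff point is $1$. The other is $\frac12(\zeta^2-1)$, which generates a group of hyperbolic automorphisms.

\begin{Pro}\label{shear}
Let $p\in\mathcal P_k$. Then $h^p\in\M$, and the associated normalized starlike map of $\D^{k+1}$ is
\[
f^p(\zeta,w)=\left(\frac{\zeta}{1-\zeta}+T(p-1)(w),\ K(w_1),\dots,K(w_k)\right).
\]
\end{Pro}

\begin{proof}
The first component of $h^p$ is
\[
h^p_1(\zeta,w)=\zeta(1-\zeta)-\tfrac12(1-\zeta)^2(p(w)-1),
\]
so the linear part of $h^p$ is the identity. For $|\zeta|=1$ we have
\[
\Re\frac{h_1^p(\zeta,w)}{\zeta}=\tfrac12|1-\zeta|^2\,\Re p(w)\geq0.
\]
By Remark \ref{poly} and Lemma \ref{slices}, the first component satisfies \eqref{M}. The other components do so because $\Re W>0$. Hence $h^p\in\M$.

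Let $(\zeta(t),w(t))$ be the trajectory of $-h^p$ starting at $(\zeta,w)$. Then $w_j(t)=\vp_t(w_j)$, and $X(t)=W(\zeta(t))$ solves the linear equation $X'=p(w(t))-X$. Since $X-1=2\zeta(t)/(1-\zeta(t))$, we obtain
\[
\frac{e^t\zeta(t)}{1-\zeta(t)}=\frac{\zeta}{1-\zeta}+\frac12\int_0^te^s\big(p(w(s))-1\big)\,ds.
\]
Letting $t\to\infty$ we get the first component of $f^p$. The others follow from $e^t\vp_t\to K$.
\end{proof}

Triangular maps and shears are a customary source of examples in this subject (see \cite{GK}, \cite{Br}). What matters here is that the shear acts on a half-plane, so that $p$ is allowed to be unbounded.

\begin{Exa}\label{extremal}
Let $k=1$ and $p(w)=W(w^2)$. By \eqref{int2},
\[
T(p-1)(w)=K(w)\int_0^w dr=\frac{w^2}{(1-w)^2}=\sum_{m\geq2}(m-1)w^m.
\]
Thus $f^p$ is the map \eqref{first}, and $[f_1^p(\zeta,\zeta)]_m=m$ for all $m$.

Now let $k=2$, write $w=(a,b)$, and take
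\[
p_0(a,b)=\tfrac12\big(W(a^2)+W(b^2)\big).
\]
By linearity, the first component of the term of degree $m$ of $f^{p_0}$ is $\zeta^m+\frac{m-1}{2}(a^m+b^m)$. Therefore
\begin{equation}\label{equal}
\big[f_1^{p_0}(\zeta,\zeta,\vt\zeta)\big]_m=m\qquad\text{whenever }\vt^m=1.
\end{equation}
\end{Exa}

\section{Failure of the conjecture in every degree}

The function $p_0$ is an arithmetic mean. We deform it by means of the following means of the right half-plane, which are familiar examples of rational Pick functions of two variables.

\begin{Lem}\label{mean}
Let $\ep\in\R$ and let $X,Y\in\C$ have positive real part. Then
\[
N_\ep(X,Y):=\frac{X+Y}{2}-\frac{i\ep(X-Y)^2}{4+2i\ep(X+Y)}
\]
is well defined and has positive real part.
\end{Lem}

\begin{proof}
We may assume $\ep\neq0$. The numbers $1+i\ep X$ and $1+i\ep Y$ lie in the half-plane $\{\tau:\ep\,\Im\tau>0\}$. So do their arithmetic mean and their harmonic mean. The first fact shows that the denominator above is not zero. The harmonic mean equals $1+i\ep N_\ep(X,Y)$, and so $\ep^2\,\Re N_\ep(X,Y)>0$.
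\end{proof}

For $\ep\in\R$ and $(a,b)\in\D^2$ we set
\begin{equation}\label{pe}
p_\ep(a,b)=\tfrac12N_\ep\big(W(a),W(b^2)\big)+\tfrac12N_{-\ep}\big(W(-a),W(b^2)\big).
\end{equation}
Since $W(a)+W(-a)=2W(a^2)$, for $\ep=0$ this is the function $p_0$ of Example \ref{extremal}. The difference $p_\ep-p_0$ vanishes to second order at the origin, because $W(\pm a)-W(b^2)$ vanishes there. Together with Lemma \ref{mean}, this shows that $p_\ep\in\mathcal P_2$ for {\sl both signs} of $\ep$.

We can now prove Theorem \ref{A}.

\begin{Thm}\label{every}
Let $m\geq3$. There exist $\ep\in\R$ and an $m$-th root of unity $\vt$ such that the normalized starlike map $f^{p_\ep}$ of $\D^3$ satisfies
\[
\Re\big[f_1^{p_\ep}(\zeta,\zeta,\vt\zeta)\big]_m>m.
\]
In particular $\|P_m\|>m$ for this map.
\end{Thm}

\begin{proof}
For $\vt^m=1$ let $A_\vt(\ep)=[f_1^{p_\ep}(\zeta,\zeta,\vt\zeta)]_m$. The Taylor coefficients of $p_\ep$ are smooth functions of $\ep$, hence so is $A_\vt$. By \eqref{equal}, $A_\vt(0)=m$. Since $\ep$ can have either sign, it is enough to find $\vt$ with $\Re A_\vt'(0)\neq0$.

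Using $W(a)-W(-a)=4a/(1-a^2)$, we compute
\begin{align*}
\frac{\de p_\ep}{\de\ep}\Big|_{\ep=0}
&=-\frac i8\Big(\big(W(a)-W(b^2)\big)^2-\big(W(-a)-W(b^2)\big)^2\Big)\\
&=\frac{ia}{1-a^2}\big(W(b^2)-W(a^2)\big).
\end{align*}
The image of this function under $T$ is $\frac i2\big(\Xi(a,b)-\Xi(a,a)\big)$, where
\[
\Xi(a,b)=\int_0^\infty e^t\,\frac{\vp_t(a)}{1-\vp_t(a)^2}\,\big(W(\vp_t(b)^2)-1\big)\,dt=\sum_{j,k\geq0}\gamma_{j,k}\,a^jb^k.
\]
The coefficients $\gamma_{j,k}$ are real, because those of $\vp_t$ are. Therefore
\begin{equation}\label{der}
\Re A'_\vt(0)=\Re\Big(\frac i2\sum_{k=0}^m\gamma_{m-k,k}(\vt^k-1)\Big)=-\frac12\sum_{k=0}^m\gamma_{m-k,k}\,\Im(\vt^k).
\end{equation}

We need only two of these coefficients. Since $\Xi(a,b)=O(b^2)$, we have $\gamma_{m-1,1}=0$. Next, $\vp_t'(0)=e^{-t}$ and \eqref{int1} give
\[
\frac{\de\Xi}{\de a}(0,b)=\int_0^\infty\big(W(\vp_t(b)^2)-1\big)\,dt=\int_0^b\frac{2r}{(1-r)^2}\,dr=\sum_{k\geq2}\frac{2(k-1)}{k}\,b^k.
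\]
Thus $\gamma_{1,m-1}=2(m-2)/(m-1)$.

For $m\geq3$ and $0\leq k\leq m$, the average of $\Im(\vt^k)\,\Im\vt$ over the $m$-th roots of unity is $1/2$ if $k=1$, it is $-1/2$ if $k=m-1$, and it is $0$ otherwise. Multiplying \eqref{der} by $\Im\vt$ and averaging, we find
\[
\frac1m\sum_{\vt^m=1}\big(\Re A_\vt'(0)\big)\,\Im\vt=\frac{\gamma_{1,m-1}-\gamma_{m-1,1}}{4}=\frac{m-2}{2(m-1)}\neq0.
\]
Hence $\Re A'_\vt(0)\neq0$ for some $\vt$. The last assertion follows from \eqref{coef}.
\end{proof}

\begin{Exa}\label{byhand}
Let $\kappa=i\ep/(1+i\ep)$. Expanding \eqref{pe} we get $p_\ep=1+q_2+q_3+O(\|w\|^4)$, with
\[
q_2=(1-\Re\kappa)a^2+b^2,\qquad q_3=2i\,(\Im\kappa)\big(ab^2-(1-\Re\kappa)a^3\big).
\]
By \eqref{phi}, the cubic part of $T(p_\ep-1)$ is
\[
\frac12\Big(a^2\frac{\de q_2}{\de a}+b^2\frac{\de q_2}{\de b}\Big)+\frac14q_3.
\]
For $\ep=1/5$ we have $\kappa=(1+5i)/26$, and therefore
\[
P_3^1(\zeta,a,b)=\zeta^3+\frac{25}{26}\Big(1-\frac{5i}{52}\Big)a^3+b^3+\frac{5i}{52}\,ab^2.
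\]
At the point $(1,1,e^{2\pi i/3})$ the real part of this polynomial is
\[
3-\frac1{26}+\frac{5\sqrt3}{104}>3.04.
\]
\end{Exa}

\section{The third coefficient}

In this section we replace the function $p$ by a matrix valued function with non-negative real part. We take it in the form given by Agler's realization formula \cite{Ag}, of which we use only the elementary direction. The Hermitian product $\la\cdot,\cdot\ra$ of $\C^d$ is linear in the first entry, and $|\cdot|$ is its norm.

\begin{Pro}\label{matrix}
Let $U$ be a unitary operator of $\C^d$, and let $\Pi_1,\dots,\Pi_n$ be orthogonal projections, possibly zero, whose sum is the identity. Let $\xi,\eta\in\C^d$ be such that $x=\xi+\eta$ is a unit vector and $\la\Pi_j\xi,\eta\ra=0$ for $j\geq2$. Set
\[
q=2\la Ux,x\ra,\qquad c=2\la Ux,U^*x\ra,\qquad E_j=2\la\Pi_j\xi,U^*x\ra+2\la Ux,\Pi_j\eta\ra.
\]
Then there exists a normalized starlike map of $\D^n$ such that
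\begin{equation}\label{lower}
2\|P_3\|\geq\Big|2q^2-c-q\sum_{j=2}^nE_j\Big|+2\sum_{j=2}^n|E_j|.
\end{equation}
\end{Pro}

\begin{proof}
For $w\in\D^n$ let $Z=\sum_jw_j\Pi_j$ and
\[
H(w)=(I+UZ)(I-UZ)^{-1}=I+2\sum_{l\geq1}(UZ)^l.
\]
Since $UZ$ is a strict contraction, $\Re\la H(w)y,y\ra\geq0$ for all $y\in\C^d$. Let $y(\zeta)=\xi+\zeta U\eta$ and
\begin{align*}
g(\zeta,w)={}&\zeta\la H(w)y(\zeta),\xi\ra+\la H(w)y(\zeta),U\eta\ra\\
&-\la\xi,U\eta\ra+\zeta^2\la U\eta,\xi\ra-2i\zeta\,\Im\la\xi,\eta\ra.
\end{align*}
This function is holomorphic, it is a polynomial in $\zeta$, and $g(0,0)=0$. For $|\zeta|=1$ the second line divided by $\zeta$ is purely imaginary, and so
\[
\Re\frac{g(\zeta,w)}{\zeta}=\Re\la H(w)y(\zeta),y(\zeta)\ra\geq0.
\]
By Remark \ref{poly} and Lemma \ref{slices}, the function $h_1(z):=g(z_1,z)$ satisfies \eqref{M}.

From now on $Z=\sum_jz_j\Pi_j$. By hypothesis $\la Z\xi,\eta\ra=z_1\la\xi,\eta\ra$, so the linear part of $h_1$ is
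\[
z_1\big(|\xi|^2+|\eta|^2+2\,\Re\la\xi,\eta\ra\big)=z_1.
\]
Its quadratic and cubic parts are
\begin{align*}
Q_2^1&=2z_1\la UZ\xi,\xi\ra+2z_1^2\la U\eta,\xi\ra+2\la ZUZ\xi,\eta\ra+2z_1\la ZU\eta,\eta\ra,\\
Q_3^1&=2z_1\la UZUZ\xi,\xi\ra+2z_1^2\la UZU\eta,\xi\ra\\
&\quad+2\la ZUZUZ\xi,\eta\ra+2z_1\la ZUZU\eta,\eta\ra.
\end{align*}
At $u=(1,\dots,1)$ we have $Z=I$, and hence
\[
Q^1_2(u)=q,\qquad Q_3^1(u)=c,\qquad\frac{\de Q_2^1}{\de z_j}(u)=E_j\quad(j\geq2).
\]
By Euler's identity, $\frac{\de Q^1_2}{\de z_1}(u)=2q-\sum_{j\geq2}E_j$.

For $j\geq2$ let $h_j(z)=z_jW(\omega_jz_j)$, where $|\omega_j|=1$. Then $h\in\M$, and the $j$-th component of $Q_2(u)$ is $2\omega_j$. By \eqref{P3}, the starlike map associated with $h$ satisfies
\[
2P_3^1(u)=2q^2-c-q\sum_{j\geq2}E_j+2\sum_{j\geq2}\omega_jE_j.
\]
A suitable choice of the $\omega_j$ gives \eqref{lower}.
\end{proof}

\begin{Rem}\label{gram}
Only the vectors $Ux$ and $U^*x$ enter \eqref{lower}. They can be prescribed to be any unit vectors $y_+$ and $y_-$ with $\la y_+,x\ra=\la x,y_-\ra$. Indeed, the pairs $(x,y_-)$ and $(y_+,x)$ then have the same Gram matrix, so a unitary operator maps the first onto the second.
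\end{Rem}

The next two examples prove Theorem \ref{B}. In both, $(e_j)$ is the standard basis of $\C^d$.

\begin{Exa}\label{three}
Let $n=3$ and $d=4$. Let $\Pi_1=0$, let $\Pi_2$ be the projection onto the span of $e_1+e_2$ and $e_3+e_4$, and let $\Pi_3=I-\Pi_2$. Take $\xi=e_1/\sqrt2$ and $\eta=e_3/\sqrt2$, so that $\la\Pi_j\xi,\eta\ra=0$ for all $j$. By Remark \ref{gram} we may require
\[
Ux=\frac{e_2+\sqrt3\,e_4}{2},\qquad U^*x=\frac{\sqrt3\,e_2+e_4}{2}.
\]
Then $q=0$, $c=\sqrt3$ and $E_2=-E_3=\sqrt{3/2}$. Thus \eqref{lower} gives $2\|P_3\|\geq\sqrt3+2\sqrt6$.
\end{Exa}

\begin{Exa}\label{two}
Let $n=2$ and $d=3$. Set
\[
\mu=\frac{24}{25},\qquad v=\frac{24e_1+7e_2}{25},\qquad G=\frac{9+12i}{25}.
\]
Let $\Pi_2$ be the projection onto the span of the orthonormal vectors $v$ and $e_3$, and let $\Pi_1=I-\Pi_2$. Take
\[
\xi=\frac{e_1+\mu e_3}{2},\qquad\eta=\frac{e_1-\mu e_3}{2}.
\]
Then $x=e_1$. The vectors $\Pi_2\xi=\frac\mu2(v+e_3)$ and $\Pi_2\eta=\frac\mu2(v-e_3)$ are orthogonal, so $\la\Pi_2\xi,\eta\ra=0$. Since $|G|=3/5$, by Remark \ref{gram} we may require
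\[
Ux=\frac{1}{\sqrt2}\Big(e_1+Ge_2-\frac{4i}{5}e_3\Big),\qquad U^*x=\frac1{\sqrt2}\Big(e_1+\overline Ge_2-\frac{4i}5e_3\Big).
\]
We find $q=\sqrt2$ and, all the decimal expansions below being exact,
\begin{align*}
c&=1+G^2+\tfrac{16}{25}=1.5392+0.3456\,i,\\
E_2&=\sqrt2\,\mu\Big(\tfrac{24}{25}+\tfrac{7}{25}G+\tfrac45i\Big)=\sqrt2\,(1.018368+0.897024\,i),\\
2q^2-c-qE_2&=0.424064-2.139648\,i.
\end{align*}
Hence
\[
|2q^2-c-qE_2|^2>4.757>2.18^2,\qquad 4|E_2|^2>14.73>3.83^2.
\]
By \eqref{lower}, $2\|P_3\|>6.01$.
\end{Exa}

\section{Parametric representation in the bidisc}

Let $h(z,t)$ be measurable in $t\geq0$, with $h(\cdot,t)\in\M$ for all $t$. Let $\Phi_t$ solve $\frac{\de\Phi_t}{\de t}=-h(\Phi_t,t)$, with $\Phi_0$ the identity. The class $S^0(\D^n)$ consists of all the limits $\lim_{t\to\infty}e^t\Phi_t$ obtained in this way (see \cite{Po}, \cite{GHK}).

We need only fields with a single jump in time. Let $h^0,h\in\M$, let $f$ be the starlike map associated with $h^0$, and let $(\Phi_t)$ be the semigroup generated by $-h$. Using $h$ for $t<s$ and $h^0$ for $t\geq s$, we see that $e^sf\circ\Phi_s\in S^0(\D^n)$ for all $s\geq0$. By Proposition \ref{star},
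\begin{equation}\label{needle}
\frac{\de}{\de s}\big(e^sf\circ\Phi_s\big)\Big|_{s=0}=f-df\cdot h=df\cdot(h^0-h).
\end{equation}

\begin{Thm}\label{param}
Let $m\geq3$ and let $f$ be the map \eqref{first}. There exists $h\in\M$ such that, for all small $s>0$, the map $e^sf\circ\Phi_s\in S^0(\D^2)$ satisfies $\|P_m\|>m$.
\end{Thm}

\begin{proof}
Here $h^0=h^p$ with $p(w)=W(w^2)$, and $[f_1(\zeta,\zeta)]_m=m$ by Example \ref{extremal}. Let $\delta(\zeta)$ be the first component of \eqref{needle} at the point $(\zeta,\zeta)$. By \eqref{coef}, it is enough to choose $h$ so that $\Re[\delta]_m>0$. We distinguish two cases.

Case I): $m$ is odd. Take $h=h^{\tilde p}$ with $\tilde p(w)=W(w^m)$. Then $h$ and $h^0$ have the same second component. Since $\de f_1/\de z_1=(1-z_1)^{-2}$, we get
\[
\delta(\zeta)=\tfrac12\big(W(\zeta^m)-W(\zeta^2)\big),
\]
and $[\delta]_m=1$.

Case II): $m$ is even. Take $h_1=h_1^0$ and $h_2(z)=z_2W(-e^{i\theta}z_2)$, with $\theta\in\R$. Since $\de f_1/\de z_2=2z_2/(1-z_2)^3$, we get
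\[
\delta(\zeta)=\frac{4\zeta^2}{(1-\zeta)^3}\sum_{k\geq1}(-1)^k(1-e^{ik\theta})\zeta^k.
\]
Now $\Re(1-e^{ik\theta})=k^2\theta^2/2+O(\theta^4)$, and
\[
\sum_{k\geq1}(-1)^kk^2\zeta^k=-\frac{\zeta(1-\zeta)}{(1+\zeta)^3}.
\]
Therefore
\[
\Re[\delta]_m=2\theta^2\left[\frac{\zeta^4-\zeta^3}{(1-\zeta^2)^3}\right]_m+O(\theta^4)=2\binom{m/2}{2}\theta^2+O(\theta^4).
\]
As $m\geq4$, this is positive for small $\theta\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} J. Agler, {\sl On the representation of certain holomorphic functions defined on a polydisc}. Oper. Theory Adv. Appl. 48, Birkh\"auser, 1990, 47--66.

\bibitem{BP} E. Berkson, H. Porta, {\sl Semigroups of analytic functions and composition operators}. Michigan Math. J. 25 (1978), 101--115.

\bibitem{Br} F. Bracci, {\sl Shearing process and an example of a bounded support function in $S^0(\mathbb B^2)$}. Comput. Methods Funct. Theory 15 (2015), 151--157.

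\bibitem{BCD} F. Bracci, M. D. Contreras, S. D\'{\i}az-Madrigal, {\sl Pluripotential theory, semigroups and boundary behavior of infinitesimal generators in strongly convex domains}. J. Eur. Math. Soc. 12 (2010), 23--53.

\bibitem{BR} F. Bracci, O. Roth, {\sl Support points and the Bieberbach conjecture in higher dimension}. In: Complex Analysis and Dynamical Systems, Trends Math., Birkh\"auser, 2018.

\bibitem{dB} L. de Branges, {\sl A proof of the Bieberbach conjecture}. Acta Math. 154 (1985), 137--152.

\bibitem{Go} S. Gong, {\sl The Bieberbach Conjecture}. AMS/IP Stud. Adv. Math. 12, Amer. Math. Soc., 1999.

\bibitem{GHK} I. Graham, H. Hamada, G. Kohr, {\sl Parametric representation of univalent mappings in several complex variables}. Canad. J. Math. 54 (2002), 324--351.

\bibitem{GK} I. Graham, G. Kohr, {\sl Geometric Function Theory in One and Higher Dimensions}. Marcel Dekker, 2003.

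\bibitem{HH} H. Hamada, T. Honda, {\sl Sharp growth theorems and coefficient bounds for starlike mappings in several complex variables}. Chin. Ann. Math. Ser. B 29 (2008), 353--368.

\bibitem{LL} X. Liu, T. Liu, {\sl The sharp estimate of the third homogeneous expansion for a class of starlike mappings of order $\alpha$ on the unit polydisk in $\C^n$}. Acta Math. Sci. Ser. B 32 (2012), 752--764.

\bibitem{LLX} X. Liu, T. Liu, Q. Xu, {\sl A proof of a weak version of the Bieberbach conjecture in several complex variables}. Sci. China Math. 58 (2015), 2531--2540.

\bibitem{Po} T. Poreda, {\sl On the univalent holomorphic maps of the unit polydisc in $\C^n$ which have the parametric representation, I, II}. Ann. Univ. Mariae Curie-Sk\l odowska Sect. A 41 (1987), 105--121.

\bibitem{Sc} S. Schlei{\ss}inger, {\sl On the parametric representation of univalent functions on the polydisc}. Rocky Mountain J. Math. 48 (2018), 981--1001.

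\bibitem{Su} T. J. Suffridge, {\sl The principle of subordination applied to functions of several variables}. Pacific J. Math. 33 (1970), 241--248.

\end{thebibliography}

\end{document}
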